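\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\cH}{\mathcal H}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\lec}{\preccurlyeq}
\newcommand{\gec}{\succcurlyeq}

\title[Chains of trees in the uniform spanning forest]{Chains of Trees in the Uniform Spanning Forest:\\ A Short Proof of the Transitions in Dimensions $4,8,12,\dots$}
\author{Claude}
\date{Autonomous unpublished manuscript}
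\subjclass[2020]{Primary 60K35; Secondary 60G50}
\keywords{Uniform spanning forest, Wilson's algorithm, second moment method}

\begin{document}

\begin{abstract}
Benjamini, Kesten, Peres and Schramm showed that almost surely any two vertices of $\Z^d$ are joined by a path with at most $\lfloor (d-1)/4\rfloor$ edges outside the uniform spanning forest, that this number cannot be lowered, and that distinct trees are joined by infinitely many disjoint such paths. We give a short proof. For $d\ge5$ it uses only Wilson's method and the order of magnitude of the Green function. One count of chains of adjacent trees yields both the almost sure upper bound and the disjoint paths.
\end{abstract}

\maketitle

\section{Introduction}

Pick a spanning tree of the box $[-n,n]^d\cap\Z^d$ uniformly at random. Pemantle (1991) showed that as $n\to\infty$ this tree converges in law to a random subgraph of $\Z^d$, the \textbf{uniform spanning forest} (USF), and that the limit is a.s.\ connected for $d\le4$ and a.s.\ disconnected for $d\ge5$. Write $T(x)$ for the component of a vertex $x$, and let $N(x,y)$ be the least $k$ such that some lattice path from $x$ to $y$ has just $k$ edges that are not in the USF. Our purpose is to give a short proof of the following theorem of Benjamini, Kesten, Peres and Schramm (2004), cited below as BKPS.

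\begin{theorem}[BKPS]\label{t.main}
Let $d\ge1$ and $m:=\lfloor (d-1)/4\rfloor$. Almost surely,
\begin{equation}\label{e.main}
\max\{N(x,y):x,y\in\Z^d\}=m,
\end{equation}
and every two distinct components of the USF are joined by infinitely many disjoint simple lattice paths, each having at most $m$ edges outside the USF.
\end{theorem}

We know of two earlier proofs of \eqref{e.main}. BKPS develop a notion of stochastic dimension for random relations and prove that it adds under composition. They compare one forest with $m+1$ independent forests by means of negative association. To pass from positive probability to probability one they establish three kinds of tail triviality, using the tail triviality of the USF, the fact that its trees have one end, and the Liouville property. The disjoint paths are obtained by repeating the argument in the complement of a finite set. Hutchcroft and Peres (2019) recover \eqref{e.main} from a much more general theorem on the adjacency patterns of the trees. They estimate two moments of the number of occurrences of a pattern in a single forest, and then apply the indistinguishability theorem of Hutchcroft (2020) as a zero-one law. That theorem also rests on one-endedness and the Liouville property.

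Like Hutchcroft and Peres, we count configurations in a single forest, but we need none of the theorems just listed. Here is an outline. A chain from $x$ to $y$ consists of $m+1$ pairs of vertices $\{a_i,b_i\}$, called links, that lie in $m+1$ distinct trees, where $a_0=x$, $b_m=y$, and $a_{i+1}$ is a neighbor of $b_i$. Let $Z_R$ count a suitable family of chains of diameter $O(R)$. Two observations make the proof short.

First, the probability that two links lie in one tree can be bounded in terms of their \emph{increments} $b_i-a_i$ alone. Discarding the positions of the links in this way turns the second moment of $Z_R$ into a product of two convolutions. Since convolution is commutative, it does not matter which links of two chains share a tree. We obtain $\E[Z_R^2]\le CM_R^2$ for an explicit sequence $M_R$.

Second, conditioning two random walks to meet raises their chance of visiting a given vertex to at most a constant times its usual order. It follows that the links can be formed without interfering with each other or with any finite amount of prescribed information. This gives
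\[
\liminf_{R\to\infty}\E[Z_R\one_S]/M_R\ge c\,\P[S,\ T(x)\ne T(y)]
\]
for all cylinder events $S$, with $c$ independent of $S$. The Cauchy--Schwarz inequality then yields probability one directly.

Section~\ref{s.walks} contains the one lemma on random walks that we need, and Section~\ref{s.usf} applies it to the USF. The two moments are estimated in Section~\ref{s.chains}, and Theorem~\ref{t.main} is deduced in Section~\ref{s.proof}. Three results are quoted without proof, all of which BKPS also quote: the Green function estimate \eqref{e.green}, Wilson's method, and Pemantle's theorem for $d\le4$. Arguments borrowed from earlier papers are credited where they occur and are written out in full.

\section{Two walks conditioned to meet}\label{s.walks}

\noindent\textbf{Notation.} Unless stated otherwise $d\ge5$, so that $m\ge1$ and $4m<d\le4m+4$. The relation $\phi\lec\psi$ means $\phi\le C\psi$ with $C$ depending \emph{only on $d$}, and $\phi\asymp\psi$ means $\phi\lec\psi\lec\phi$. Let $|v|$ be the $\ell^1$ norm, let $\N:=\{0,1,\dots\}$, and put
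\[
\br v:=1+|v|,\qquad h(v):=\br v^{4-d},\qquad e:=(1,0,\dots,0).
\]
All walks are simple random walks, and in set operations a path stands for its set of vertices. Chronological loop-erasure is denoted by $\LE$. For a transient path $X$, the sets $\LE(X[0,n])$ converge pointwise to $\LE(X)$, and
\begin{equation}\label{e.le}
\LE(X)\subset\LE(X[0,n])\cup X[n,\infty).
\end{equation}

The expected number $G(a,v)$ of visits to $v$ by a walk from $a$ is symmetric and satisfies
\begin{equation}\label{e.green}
G(a,v)\asymp\br{a-v}^{2-d};
\end{equation}
see Lawler (1991), Theorem 1.5.4. We record some standard consequences. If $\alpha,\beta$ are positive integers with $\alpha+\beta<d$, then
\begin{equation}\label{e.conv}
\sum_z\br z^{\alpha-d}\br{v-z}^{\beta-d}\asymp\br v^{\alpha+\beta-d}.
\end{equation}
Indeed, each of the regions $|z|\le|v|/2$ and $|v-z|\le|v|/2$ contributes this order. Outside them the summand is $\asymp\br z^{\alpha+\beta-2d}$, which contributes no more. In particular, the convolution powers of $h$ satisfy
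\begin{equation}\label{e.hpow}
h^{*k}(v)\asymp\br v^{4k-d}\qquad(1\le k\le m).
\end{equation}
An \textbf{intersection} of two walks $X,Y$ is a pair of times $(i,j)$ with $X_i=Y_j$. For independent walks from $a$ and $b$, the expected number of intersections is
\begin{equation}\label{e.GG}
\sum_zG(a,z)G(b,z)\asymp h(a-b).
\end{equation}
Since one of $|a-z|$ and $|v-z|$ is at least $|a-v|/2$, we have $G(a,z)G(v,z)\lec G(a,v)\bigl(G(a,z)+G(v,z)\bigr)$. Hence
\begin{equation}\label{e.star}
\sum_zG(a,z)G(b,z)G(v,z)\lec G(a,v)\bigl(h(a-b)+h(v-b)\bigr).
\end{equation}
Finally, the probability $p$ that independent walks from $0$ and $e$ never intersect is positive. To see this, condition the first walk to begin with $n$ steps $-e$ and the second with $n$ steps $+e$. The expected number of intersections is then $\lec n^{4-d}+n\cdot n^{2-d}$, which tends to $0$.

\begin{lemma}[Meeting lemma]\label{l.meet}
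Let $X$ and $Y$ be independent walks from $a$ and $b$. Let $\sigma$ be any finite path ending at $a$, and let $L$ be the loop-erasure of $\sigma$ followed by $X$. Denote by $\Lambda$ the event that $Y$ meets both $X$ and $L$. Then
\begin{equation}\label{e.meet}
\P[\Lambda]\asymp h(a-b),
\end{equation}
and for every vertex $v$,
\begin{equation}\label{e.visit}
\P[v\in X\cup Y\mid\Lambda]\lec G(a,v)+G(b,v).
\end{equation}
\end{lemma}

The constants do not depend on $\sigma$. The proof of \eqref{e.meet} is the exchange argument of Lyons, Peres and Schramm (2003), which is also used in BKPS, Theorem 4.2.

\begin{proof}
Let $I$ be the number of intersections of $X$ and $Y$. Then $\P[\Lambda]\le\E I\asymp h(a-b)$. By the Markov property,
\begin{equation}\label{e.two}
\sum_{i,i'}\P[X_i=z,\ X_{i'}=v]\le\bigl(G(a,z)+G(a,v)\bigr)G(z,v),
\end{equation}
and similarly for $Y$. Multiply these two bounds and sum over $z$ and $v$. By the symmetry between $z$ and $v$,
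\[
\E[I^2]\le2\sum_vG(b,v)\sum_z\bigl(G(a,z)+G(a,v)\bigr)G(z,v)^2\lec\sum_vG(b,v)G(a,v)=\E I,
\]
where the inner sum was bounded using \eqref{e.GG} and the case $b=v$ of \eqref{e.star}.

Suppose that $X_i=Y_j$. Let $\gamma$ be the loop-erasure of $\sigma$ followed by $X[0,i]$, and let $\xi$ be the first vertex of $\gamma$ that lies on $X[i,\infty)\cup Y[j,\infty)$. The path $X[i,\infty)$ avoids the part of $\gamma$ before $\xi$, so $\xi\in L$. Call the intersection $(i,j)$ good if $\xi\in Y[j,\infty)$; in that case $\Lambda$ occurs. Given $X[0,i]$ and $Y[0,j]$ with $X_i=Y_j$, the two continuations are i.i.d., so $(i,j)$ is good with probability at least $1/2$. Thus the number $J\le I$ of good intersections has $\E J\ge\E I/2$, and
\[
\P[\Lambda]\ge\P[J>0]\ge\frac{(\E J)^2}{\E[J^2]}\ge\frac{(\E I)^2}{4\,\E[I^2]}\gec h(a-b).
\]

For \eqref{e.visit}, sum over a common vertex $z$ of $X$ and $Y$. By \eqref{e.two}, \eqref{e.star} and \eqref{e.GG},
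\[
\P[\Lambda,\ v\in X]\le\sum_z\bigl(G(a,z)+G(a,v)\bigr)G(z,v)G(b,z)\lec G(a,v)\bigl(h(a-b)+h(v-b)\bigr).
\]
If $|v-b|\ge|v-a|$, then $h(v-b)\lec h(a-b)$. Otherwise \eqref{e.green} gives
\[
G(a,v)h(v-b)\lec h(v-a)G(b,v)\lec h(a-b)G(b,v).
\]
In both cases $\P[\Lambda,\ v\in X]\lec h(a-b)\bigl(G(a,v)+G(b,v)\bigr)$. The same argument applies to $Y$. Now divide by \eqref{e.meet}.
\end{proof}

\section{Consequences of Wilson's method}\label{s.usf}

We use the algorithm of Wilson (1996) in the form ``rooted at infinity'' due to Benjamini, Lyons, Peres and Schramm (2001), Section 5. Enumerate $\Z^d$ as $v_1,v_2,\dots$, and let $X^v$, $v\in\Z^d$, be independent walks with $X^v_0=v$. Put $F_0:=\emptyset$. To get $F_j$, run $X^{v_j}$ until it hits $F_{j-1}$, or forever if it never does, and add the loop-erasure of this path to $F_{j-1}$, oriented away from $v_j$. Then $F:=\bigcup_jF_j$ is a sample of the USF, and its law as an oriented forest is the same for all enumerations.

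In this construction a walk that runs forever starts a new tree, a walk that is stopped joins the tree it hits, and different trees never merge. Note also that $F_\ell$ can be read from $F$, as the union of the oriented paths from $v_1,\dots,v_\ell$, while $F$ depends on the first $\ell$ walks only through $F_\ell$. Hence \emph{reordering the vertices after $v_\ell$ does not change the joint law of $F$ and the first $\ell$ walks.}

Let $U(V)$ be the event that a single tree of $F$ contains the finite set $V$. Begin the enumeration with $a,b,c$. Then $U(a,b)$ is the event $\Lambda$ of Lemma~\ref{l.meet}, with $\sigma$ of length zero, and $U(a,b,c)$ requires in addition that $X^c$ meet $X^a\cup X^b$. Multiplying \eqref{e.visit} by $G(c,v)$ and summing over $v$, we find that
\begin{align}
\P[U(a,b)]&\asymp h(a-b),\label{e.2pt}\\
\P[U(a,b,c)]&\lec h(a-b)\bigl(h(c-a)+h(c-b)\bigr).\label{e.3pt}
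\end{align}
(If two of the points coincide, \eqref{e.3pt} follows from \eqref{e.2pt}.) The bound \eqref{e.3pt} is the three-point case of BKPS, Theorem 4.3; we shall not need the higher cases. The next lemma is implicit in BKPS and in Hutchcroft and Peres (2019), Section 2.

\begin{lemma}[Distinct trees]\label{l.prod}
For nonempty finite sets $V_1,\dots,V_k$, the probability that there are distinct trees $T_1,\dots,T_k$ of $F$ with $V_i\subset T_i$ is at most $\prod_i\P[U(V_i)]$.
\end{lemma}

\begin{proof}
We may assume that the sets are disjoint. Enumerate $V_1$ first, then $V_2$, and so on. On the event in question, no walk from $V_i$ is stopped by a path that came from an earlier set. So for each $i$, Wilson's method run with the walks from $V_i$ alone produces a single tree. These $k$ events are independent, and their probabilities are $\P[U(V_i)]$.
\end{proof}

We now bound the probability that two pairs lie in one tree in terms of their increments. Put
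\[
\Psi(u,u'):=\bigl(h(u)+h(u')\bigr)\,h(u'-u).
\]

\begin{lemma}[Increment bound]\label{l.incr}
Suppose that $u:=b-a$ and $u':=b'-a'$ both lie in $\N^d$, or both lie in $-\N^d$. Then
\[
\P[U(a,b)]\,\P[U(a',b')]\lec\Psi(u,u')\qquad\text{and}\qquad\P[U(a,b,a',b')]\lec\Psi(u,u').
\]
\end{lemma}

\begin{proof}
Assume by symmetry that $|u|\le|u'|$, and let $\delta:=|u'-u|$. Then $|u'|\ge\delta/2$, so \eqref{e.2pt} gives the first bound. By the hypothesis on signs, $|u'+u|\ge\delta$. Thus $u'$ is at distance at least $\delta/2$ from each of $0,u,-u$, which are all the differences of two points of $\{a,b\}$. It follows that one of $a',b'$, call it $c$, is at distance at least $\delta/4$ from both $a$ and $b$. Apply \eqref{e.3pt} to $a,b,c$.
\end{proof}

\section{Counting chains}\label{s.chains}

Fix distinct vertices $x,y$ and a finite set $K\supset\{x,y\}$, and let $\rho:=1+\operatorname{diam}K$. Let $\Delta$ be the set of $\bu=(u_0,\dots,u_{m-1})\in(\Z^d)^m$ all of whose $dm$ coordinates are at least $\rho$. For $\bu\in\Delta$ define
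\[
a_0:=x,\qquad b_i:=a_i+u_i,\quad a_{i+1}:=b_i+e\quad(0\le i<m),\qquad b_m:=y,\qquad u_m:=b_m-a_m.
\]
Thus the points $b_0,a_1,\dots,b_{m-1},a_m$ move monotonically away from $x$ and lie outside $K$, and the last increment $u_m\in-\N^d$ leads back to $y$. The sum
\[
u_0+\dots+u_m=y-x-me=:w
\]
does not depend on $\bu$. If the largest coordinate of $\bu$ is $j$, then
\begin{equation}\label{e.size}
|u_i|\le3dmj\qquad(0\le i\le m).
\end{equation}

\begin{definition}[Chains]\label{d.chain}
The pairs $\{a_i,b_i\}$, $0\le i\le m$, are the \textbf{links} of $\bu$. Let $A_\bu$ be the event that $T(a_i)=T(b_i)$ for $0\le i\le m$, that these $m+1$ trees are distinct, and that $T(a_i)\cap K=\emptyset$ for $0<i<m$. When $A_\bu$ occurs we call $\bu$ a \textbf{chain}.
\end{definition}

For integers $R\ge\rho$, let $\Delta_R$ consist of those $\bu\in\Delta$ whose coordinates are at most $R$, and set
\[
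Z_R:=\sum_{\bu\in\Delta_R}\one_{A_\bu},\qquad M_R:=\sum_{j=1}^Rj^{\,4m+3-d}.
\]
Since $d\le4m+4$, we have $M_R\to\infty$.

\begin{proposition}[Second moment]\label{p.second}
$\E[Z_R^2]\lec M_R^2$.
\end{proposition}

\begin{proof}
Let $\bu,\bu'\in\Delta_R$, and mark with primes the vertices that belong to $\bu'$. On $A_\bu\cap A_{\bu'}$, each tree contains at most one link of each chain. So the pairs $(i,j)$ with $T(a_i)=T(a'_j)$ form a partial matching, which contains $(m,m)$. Fix a possible value of this matching and extend it to a permutation $\pi$ of $\{0,\dots,m\}$. By Lemma~\ref{l.prod}, the probability that both chains occur with this matching is at most a product over $i$, whose $i$th factor is
\[
\P\bigl[U(a_i,b_i,a'_{\pi(i)},b'_{\pi(i)})\bigr]\qquad\text{or}\qquad\P\bigl[U(a_i,b_i)\bigr]\,\P\bigl[U(a'_{\pi(i)},b'_{\pi(i)})\bigr],
\]
according as $i$ is matched or not. Because $\pi(m)=m$, Lemma~\ref{l.incr} applies, and the product is $\lec\prod_i\Psi(u_i,u'_{\pi(i)})$. The number of matchings depends only on $d$, and permuting $u'_0,\dots,u'_{m-1}$ preserves both $\Delta_R$ and $u'_m$. Therefore
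\[
\E[Z_R^2]\lec\sum_{\bu,\bu'\in\Delta_R}\ \prod_{i=0}^m\Psi(u_i,u'_i).
\]
Let $f(v):=h(v)\one_{\{|v|\le6dmR\}}$ and $\mu:=\max_vf^{*(m+1)}(v)$. Substitute $t_i:=u'_i-u_i$. By \eqref{e.size}, the last sum is at most
\[
\sum_{t_0+\dots+t_m=0}\ \prod_{i=0}^mf(t_i)\sum_{u_0+\dots+u_m=w}\ \prod_{i=0}^m\bigl(f(u_i)+f(u_i+t_i)\bigr),
\]
where the variables now range over $\Z^d$. Expanding the last product expresses the inner sum as a sum of $2^{m+1}$ values of $f^{*(m+1)}$, so it is at most $2^{m+1}\mu$. The remaining sum is $f^{*(m+1)}(0)\le\mu$. Hence $\E[Z_R^2]\lec\mu^2$.

Finally, $f^{*(m+1)}(v)=\sum_zf^{*m}(z)f(v-z)$. In each nonzero term $|z|$ and $|v-z|$ are at most $6dm^2R$, and by \eqref{e.hpow} the term is
\[
\lec\br z^{4m-d}\br{v-z}^{4-d}\le\br z^{4m+4-2d}+\br{v-z}^{4m+4-2d}.
\]
Thus $\mu\lec\sum_{|z|\le6dm^2R}\br z^{4m+4-2d}\lec M_R$.
\end{proof}

Now fix an enumeration with $v_1=x$ and $v_2=y$, and construct $F$ from the walks $X^v$. A \textbf{cylinder event} is one that, for some $\ell$, is determined by the first $\ell$ steps of the walks from $v_1,\dots,v_\ell$.

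\begin{proposition}[First moment]\label{p.first}
For every cylinder event $S$,
\[
\liminf_{R\to\infty}\frac{\E[Z_R\one_S]}{M_R}\gec\P[S,\ T(x)\ne T(y)].
\]
\end{proposition}

\begin{proof}
Put $\theta:=\P[S,\ T(x)\ne T(y)]$ and $H(\bu):=\prod_{i=0}^mh(u_i)$. We may assume that $\theta>0$. It suffices to show that
\begin{equation}\label{e.goal}
\liminf_{\bu\to\infty}\ \P[S\cap A_\bu]/H(\bu)\gec\theta,
\end{equation}
where $\bu\to\infty$ means that every coordinate tends to infinity. Indeed, there is then an $r\ge\rho$ such that $\P[S\cap A_\bu]\gec\theta H(\bu)$ whenever all coordinates of $\bu$ are at least $r$. For $j\ge2r$, at least $(j/2)^{dm-1}$ such $\bu$ have largest coordinate $j$, and each of them has $H(\bu)\gec j^{(4-d)(m+1)}$ by \eqref{e.size}. The two exponents add up to $4m+3-d$. So $\E[Z_R\one_S]\gec\theta\,(M_R-M_{2r})$ for $R\ge2r$, and the proposition follows because $M_R\to\infty$.

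\smallskip
\emph{Setup.} Choose $\ell$ so that $S$ is determined by the first $\ell$ steps of the walks from $W:=\{v_1,\dots,v_\ell\}$, and so that $K\subset W$. Call the set $W$ and the $m$ pairs $\{b_{i-1},a_i\}$, $1\le i\le m$, the \textbf{stations}. Fix $n\ge\ell$, and take $\bu$ so large that different stations are more than $2n$ apart. In computing $\P[S\cap A_\bu]$ we may suppose that the enumeration continues after $W$ with $b_0,a_1,b_1,\dots,b_{m-1},a_m$.

Only the walks that start in the stations will matter. Divide their starting points into \textbf{teams}: each link is a team, and each vertex of $W\setminus\{x,y\}$ is a team by itself. Let $\cH$ be the $\sigma$-field generated by the first $n$ steps of these walks, so that $S\in\cH$. We use the following three objects.

\begin{itemize}
\item $D_n\in\cH$ is the event that $X^y[0,n]$ misses $\LE(X^x[0,n])$, and that $X^{a_i}[0,n]$ misses $X^{b_{i-1}}[0,n]$ for $1\le i\le m$.
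\item $Q$ is the number of quadruples $(s,t,j,k)$ such that $s$ and $t$ are in different teams, $j\ge n$, $k\ge0$, and $X^s_j=X^t_k$.
\item $\Lambda:=\bigcap_{i=0}^m\Lambda_i$. Here, if link $i$ is $\{s,t\}$ with $s$ enumerated before $t$, then $\Lambda_i$ is the event of Lemma~\ref{l.meet} for $\sigma=X^s[0,n]$, $X=X^s[n,\infty)$ and $Y=X^t[n,\infty)$. On $\Lambda_i$, the walk $X^t$ meets $\LE(X^s)$.
\end{itemize}

\emph{These events produce a chain.} Suppose that $D_n$ occurs and $Q=0$. Then $X^y$ misses $\LE(X^x)$, by \eqref{e.le}. Moreover, each walk from $b_0,a_1,\dots,a_m$ misses all walks of the other teams, since walks from different stations cannot meet within their first $n$ steps. Suppose that $\Lambda$ occurs as well, and follow Wilson's method. The walks from $x$ and $y$ start two different trees. Each of the walks from $a_1,\dots,a_{m-1}$ starts a new tree, which avoids $W$ because $W$ was treated earlier. For $i<m$ the walk from $b_i$ is stopped on $\LE(X^{a_i})$, and the walk from $a_m$ is stopped on $\LE(X^y)$. Therefore
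\begin{equation}\label{e.incl}
D_n\cap\Lambda\cap\{Q=0\}\subset A_\bu.
\end{equation}

\emph{Their probability given $\cH$.} Given $\cH$, the teams are independent, and each $\Lambda_i$ concerns one team. At time $n$ the two walks of link $i$ are at distance at most $|u_i|+2n\le2|u_i|$. So \eqref{e.meet} gives
\begin{equation}\label{e.links}
\P[\Lambda\mid\cH]\gec H(\bu).
\end{equation}
For a team $\Gamma$, let $e_\Gamma(v)$ be the number of visits of its walks to $v$ before time $n$. Let $g_\Gamma(v):=\sum_{s\in\Gamma}G(X^s_n,v)$ be the expected number of such visits from time $n$ on, given $\cH$. If we also condition on $\Lambda$, the teams remain independent, and by \eqref{e.visit} the probability that $\Gamma$ visits $v$ from time $n$ on is still $\lec g_\Gamma(v)$. A union bound over ordered pairs of teams yields
\begin{equation}\label{e.coll}
\P[Q>0\mid\cH,\Lambda]\lec\sum_{\Gamma\ne\Gamma'}\sum_vg_\Gamma(v)\bigl(e_{\Gamma'}(v)+g_{\Gamma'}(v)\bigr)=\E[Q\mid\cH].
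\end{equation}
By \eqref{e.incl}--\eqref{e.coll}, there are $c,C>0$, depending only on $d$, such that $\P[A_\bu\mid\cH]\ge cH(\bu)\bigl(\one_{D_n}-C\,\E[Q\mid\cH]\bigr)$. Integrating over $S$,
\begin{equation}\label{e.key}
\P[S\cap A_\bu]\ge c\,H(\bu)\bigl(\P[S\cap D_n]-C\,\E Q\bigr).
\end{equation}

\emph{Limits.} The two terms in parentheses involve only unconditioned walks. By \eqref{e.GG}, the pairs $s,t$ in different stations contribute $o(1)$ to $\E Q$ as $\bu\to\infty$. The pairs within a station contribute an amount $\varepsilon_n$ that does not depend on $\bu$. Since the total number of intersections of two walks has finite mean, $\varepsilon_n\to0$ as $n\to\infty$. Next, by independence,
\[
\P[S\cap D_n]\ge p^m\theta_n,\qquad\text{where}\quad\theta_n:=\P\bigl[S,\ X^y\cap\LE(X^x[0,n])=\emptyset\bigr].
\]
The set $X^x\cap X^y$ is a.s.\ finite, and $\LE(X^x[0,n])\to\LE(X^x)$ pointwise. Hence $\theta_n\to\P[S,\ X^y\cap\LE(X^x)=\emptyset]=\theta$. By \eqref{e.key}, the left side of \eqref{e.goal} is at least $c\,(p^m\theta_n-C\varepsilon_n)$ for every $n\ge\ell$. Letting $n\to\infty$ proves \eqref{e.goal}.
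\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $d\le4$ the statement is Pemantle's theorem that the USF is a.s.\ connected. Let $d\ge5$, and fix $x,y,K$ as in Section~\ref{s.chains}. Let $B$ be the event that $T(x)\ne T(y)$ and there is no chain. Since $Z_R=0$ on $B$, the Cauchy--Schwarz inequality gives
\[
\E[Z_R\one_S]\le\E[Z_R^2]^{1/2}\,\P[S\setminus B]^{1/2}.
\]
Thus Propositions~\ref{p.second} and~\ref{p.first} imply that for every cylinder event $S$,
\[
\P[S\cap B]\le\P[S,\ T(x)\ne T(y)]\lec\P[S\setminus B]^{1/2}.
\]
The cylinder events form an algebra that generates the $\sigma$-field of all the walks, so $\P[S\triangle B]$ can be made arbitrarily small. Hence $\P[B]=0$.

A chain provides a path from $T(x)$ to $T(y)$: cross the edge from $b_0$ to $a_1$, follow the forest to $b_1$, cross to $a_2$, and so on, stopping at $a_m$. This path is simple, avoids $K$, and has exactly $m$ edges outside the USF. There are only countably many triples $(x,y,K)$. So almost surely, any two distinct trees are joined by such a path in the complement of any given finite set. In particular $N(x,y)\le m$ for all $x,y$. Choosing paths one after another, each avoiding its predecessors, gives infinitely many disjoint ones.

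It remains to show that the value $m$ is attained. Since $4m<d$, Proposition~\ref{p.lower} below gives
\[
\P\bigl[\max_{x,y}N(x,y)<m\bigr]\le\inf_y\P[N(0,y)<m]=0.\qedhere
\]
\end{proof}

The following bound and its proof are taken from BKPS, Section 5.

\begin{proposition}\label{p.lower}
If $0\le k<m$, then $\P[N(x,y)=k]\lec\br{x-y}^{4k+4-d}$.
\end{proposition}

\begin{proof}
Suppose that $N(x,y)=k$. Removing the $k$ non-forest edges from an optimal path leaves $k+1$ pieces. They lie in distinct trees, since otherwise a shortcut through a tree would improve the path. Let piece $i$ run from $x_i$ to $y_i$, so that $x_0=x$, $y_k=y$, and $x_{i+1}$ is a neighbor of $y_i$ for $i<k$. Put $x_{k+1}:=y$. By Lemma~\ref{l.prod} and \eqref{e.2pt}, a given sequence of endpoints arises with probability $\lec\prod_{i=0}^kh(x_{i+1}-x_i)$. Summing over all sequences gives $\P[N(x,y)=k]\lec h^{*(k+1)}(y-x)$, and \eqref{e.hpow} applies.
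\end{proof}

\section{Further remarks}

\begin{remark}
The second theorem of BKPS concerns how closely two distinct trees approach each other far from the origin. It can also be read off from the above. For $5\le d\le8$ the trees are adjacent infinitely often, by Theorem~\ref{t.main}. For $d\ge9$ and fixed $r$, count the pairs $v\in T(x)$, $z\in T(y)$ with $|v-z|\le r$, on the event $T(x)\ne T(y)$. By Lemma~\ref{l.prod} and \eqref{e.2pt}, the mean of this count is $\lec\sum_{|v-z|\le r}h(x-v)h(y-z)$, which is finite by \eqref{e.conv}. So the distance between the two trees outside a ball tends to infinity with the radius of the ball.
\end{remark}

\begin{remark}
Lemma~\ref{l.incr} lets us treat the second moment of $Z_R$ as if we were asking whether a Minkowski sum of $m+1$ independent four-dimensional sets contains the point $w$. Second moment arguments for such sums are familiar from the theory of additive random walks; see, for example, Asselah, Okada, Schapira and Sousi (2023) and the references there.
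\end{remark}

\section*{References}

\begingroup
\small\parindent=0pt\parskip=4pt
\newcommand{\refitem}{\par\hangindent=0.8cm\hangafter=1 }

\refitem \textsc{Asselah, A., Okada, I., Schapira, B.} and \textsc{Sousi, P.} (2023). Branching random walks and Minkowski sum of random walks. arXiv:2308.12948.

\refitem \textsc{Benjamini, I., Kesten, H., Peres, Y.} and \textsc{Schramm, O.} (2004). Geometry of the uniform spanning forest: transitions in dimensions $4,8,12,\dots$. \emph{Ann. of Math.} \textbf{160}, 465--491. arXiv:math/0107140.

\refitem \textsc{Benjamini, I., Lyons, R., Peres, Y.} and \textsc{Schramm, O.} (2001). Uniform spanning forests. \emph{Ann. Probab.} \textbf{29}, 1--65.

\refitem \textsc{Hutchcroft, T.} (2020). Indistinguishability of collections of trees in the uniform spanning forest. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{56}, 917--927. arXiv:1810.06382.

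\refitem \textsc{Hutchcroft, T.} and \textsc{Peres, Y.} (2019). The component graph of the uniform spanning forest: transitions in dimensions $9,10,11,\dots$. \emph{Probab. Theory Related Fields} \textbf{175}, 141--208. arXiv:1702.05780.

\refitem \textsc{Lawler, G.F.} (1991). \emph{Intersections of Random Walks}. Birkh\"auser, Boston.

\refitem \textsc{Lyons, R., Peres, Y.} and \textsc{Schramm, O.} (2003). Markov chain intersections and the loop-erased walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39}, 779--791. arXiv:math/0107055.

\refitem \textsc{Pemantle, R.} (1991). Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} \textbf{19}, 1559--1574.

\refitem \textsc{Wilson, D.B.} (1996). Generating random spanning trees more quickly than the cover time. In \emph{Proceedings of the 28th Annual ACM Symposium on the Theory of Computing}, 296--303. ACM, New York.
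\par
\endgroup

\end{document}
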